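\documentclass[10pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp Bounds on the Number of Resonances\\ for Every Real Potential in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the scattering resonances of a nonzero, real, bounded and compactly supported potential in an even dimension $d$. Let $N(r,a)$ be the number of resonances with modulus at most $r$ and argument in $[-a,a]$. Vodev showed that $N(r,a)\le Ca(r^d+(\log a)^d)$, while the known lower bounds for an arbitrary potential are at most logarithmic. We prove two results, with no assumption of sign, smoothness or genericity. The first gives the exact order of $N(r,a)$ for large $r$ and $a\ge Cr^{d-1}$: every potential attains the term $ar^d$, and none attains the term $a(\log a)^d$. The second shows that each non-physical sheet contains infinitely many resonances, with exponent of convergence at least $\max(1,d-3)$. The proofs rest on the memory of even-dimensional waves, which appears as a jump of the resolvent across a cut and turns the index of the sheet into a complex variable.
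\end{abstract}

\section{Introduction}

This work deals with the number of resonances in even-dimensional potential scattering. Let $d\ge2$ be even, let $B\subset\R^d$ be a ball centered at the origin, and let $V$ satisfy
\begin{equation}\label{V}
V\in L^\infty(\R^d;\R),\qquad \operatorname{supp}V\subset B,\qquad V\ne0.
\end{equation}
Consider the wave equation
\begin{equation}\label{wave}
\partial_t^2u-\Delta u+V(x)u=0\quad\mbox{in }\R^d\times(0,\infty).
\end{equation}
Its Laplace transform in time leads to the resolvent $(-\Delta+V-\lambda^2)^{-1}$, $\im\lambda>0$. Since $d$ is even, a wave leaves a tail behind its front, and the resolvent has a branch point at $\lambda=0$. As an operator on $L^2(B)$, it continues meromorphically to the Riemann surface $\Lambda$ of $\log\lambda$. The poles are the resonances, and they describe the oscillation and decay of solutions of \eqref{wave}; see \cite{DZ,Zw17}. The surface consists of the sheets
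$$\Lambda_m=\{m\pi<\arg\lambda<(m+1)\pi\},\quad m\in\mathbb Z,$$
and the rays between them, with $\Lambda_0$ the physical sheet. Counting with multiplicity, we denote by $n_m(r)$ the number of resonances in $\Lambda_m$ with $|\lambda|\le r$, and by $N(r,a)$ the number of resonances with $|\lambda|\le r$ and $|\arg\lambda|\le a$.

Following the work of Intissar \cite{In}, Vodev \cite{Vo1,Vo2} proved that
\begin{equation}\label{vodev}
N(r,a)\le Ca\big(r^d+(\log a)^d\big),\quad r,a>1.
\end{equation}
We consider the following problem: does every potential satisfying \eqref{V} attain this bound? In odd dimensions the corresponding upper bound is $Cr^d$ \cite{Zw89}, and a matching lower bound for all real potentials is a well known conjecture \cite{Zw17}.

Lower bounds of the optimal order have been obtained under extra hypotheses. Christiansen and Hislop \cite{CH10} showed that $n_m$, $m\ne0$, has order of growth $d$ for generic potentials. Christiansen treated potentials of one sign \cite{Ch15}, as well as obstacles and certain metric perturbations \cite{Ch17}. Much less is known for an arbitrary potential. For smooth $V$, S\'a Barreto and Tang \cite{ST} proved the existence of resonances when $d\ge4$. S\'a Barreto \cite{SB} for $d\ge4$, and Chen \cite{Che} for $d=2$, gave lower bounds slightly smaller than $\log r$, along a sequence of radii, for the number of resonances in $\{1/r<|\lambda|<r,\ |\arg\lambda|<\log r\}$. For bounded $V$, Christiansen \cite{Ch19} proved that there are infinitely many resonances when $d\ne4$, with a weaker statement when $d=4$.

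Our approach is prompted by the work of Cen, Jin, Kian, Soccorsi, Zarouf and Zhou \cite{Cen} on an inverse problem for subdiffusion. There, the memory of the equation makes the Laplace transform of the data discontinuous across a cut, and the spectral data are extracted by comparing the two sides. For \eqref{wave}, the jump of the free resolvent is its spectral density, and each turn around the origin adds the same jump again. We compare all the sheets at once. This produces single-valued functions of $\lambda^2$ that carry the spectral data, and we show that they must grow at the maximal rate.

Section \ref{sec:main} contains the two theorems and a comparison with earlier results. Section \ref{sec:prelim} studies the direct problem, in particular the dependence on the sheet. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} gives examples and explains the limits of the method.

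\section{Main results and discussions}\label{sec:main}

The letters $c,C$ stand for positive constants that depend only on $d$, $B$ and $V$, and $f\asymp g$ means $cg\le f\le Cg$. For $r,a\ge1$, let $\Psi=\Psi(r,a)\ge r$ be the solution of
\begin{equation}\label{Psi}
\Psi\log(e\Psi/r)=r+\log a.
\end{equation}
It increases with $a$ and satisfies
\begin{equation}\label{Psi2}
r\le\Psi(r,a)\le r+\log a,\qquad \Psi(r,a)\asymp\frac{r+\log a}{\log(2+r^{-1}\log a)}.
\end{equation}
The first result determines the order of the counting function.

\begin{theorem}\label{t1}
Let $d\ge2$ be even and let $V$ satisfy \eqref{V}. There exist $c,C,r_0>0$ such that the following holds for all $r\ge r_0$.
\begin{itemize}
\item[{\rm(i)}] For every $m\ne0$, we have $n_m(r)\le C\Psi(r,|m|)^d$.
\item[{\rm(ii)}] For every integer $M\ge Cr^{d-1}$, at least half of the integers $m\in[M,2M)$ satisfy $n_m(r)\ge c\Psi(r,M)^d$.
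\end{itemize}
Consequently,
\begin{equation}\label{law}
N(r,a)\asymp a\left(\frac{r+\log a}{\log(2+r^{-1}\log a)}\right)^d,\quad r\ge r_0,\ a\ge Cr^{d-1}.
\end{equation}
\end{theorem}

The second result concerns one fixed sheet.

\begin{theorem}\label{t2}
Let $d\ge2$ be even, let $V$ satisfy \eqref{V}, and put $p=\max(1,d-3)$. For every $m\neq0$, the resonances $z_j\in\Lambda_m$ with $|z_j|>1$ satisfy
$$\sum_j|z_j|^{-p}=\infty.$$
In particular, every non-physical sheet contains infinitely many resonances, and $\limsup_{r\to\infty}\log n_m(r)/\log r\ge p$.
\end{theorem}

Theorem \ref{t1} decides whether each of the two terms in \eqref{vodev} is optimal. For $Cr^{d-1}\le a\le e^r$ it gives $N(r,a)\asymp ar^d$, so every real potential attains the first term. When $\log a$ is much larger than $r$, no potential attains the second term, and \eqref{law} supplies the correct order. Unlike \cite{CH10,Ch15}, we need neither genericity nor a sign condition. Unlike \cite{SB,Che,Ch19}, the lower bound matches the upper bound and holds at every large radius. To our knowledge, Theorem \ref{t2} is the first polynomial lower bound on a prescribed sheet that is valid for all real potentials, and it includes the dimension $d=4$. We do not obtain the exponent $d$ on a fixed sheet. More generally, the order of $N(r,a)$ for $a\ll r^{d-1}$ remains open.

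Several tools come from earlier work. The determinant $F(\lambda,m)$ below, for integer $m$, is that of Christiansen and Hislop \cite{CH10,CH16}. The use of an auxiliary complex parameter is also found in \cite{CH10}, where the parameter varies the potential; here the potential is fixed. The upper estimates on singular values are of the type used in \cite{Zw89}, and the low energy argument follows Vainberg \cite{Va}. The proof of Theorem \ref{t2} is related to the Poisson formula of \cite{Ch17}.

\section{Analysis of the direct problem}\label{sec:prelim}

\subsection{Preliminaries}

Operators in the variable $x$ act on $L^2(B)$. We identify $\{0\le\arg\lambda\le\pi\}\subset\Lambda$ with $\HH=\{\lambda\in\C\setminus\{0\}:\im\lambda\ge0\}$. Put $\nu=d/2-1$. The free resolvent $R_0(\lambda)$ has the kernel $\frac i4\big(\frac{\lambda}{2\pi|x-y|}\big)^\nu H^{(1)}_\nu(\lambda|x-y|)$. The series of the Hankel function gives
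\begin{equation}\label{log}
R_0(\lambda)=\widetilde R(\lambda^2)-\tfrac2\pi(\log\lambda)Q(\lambda),
\end{equation}
where $\widetilde R$ is entire with compact values, and $Q(\lambda)$ has the kernel
$$\frac14\Big(\frac{\lambda}{2\pi|x-y|}\Big)^\nu J_\nu(\lambda|x-y|)=c_d\lambda^{d-2}\int_{S^{d-1}}e^{i\lambda\omega\cdot(x-y)}\dd\omega,\qquad c_d=\tfrac14(2\pi)^{1-d}.$$
Thus $Q=c_d\lambda^{d-2}\mathcal E^\sharp\mathcal E$, where $\mathcal E(\lambda):L^2(B)\to L^2(S^{d-1})$ and $\mathcal E^\sharp(\lambda):L^2(S^{d-1})\to L^2(B)$ have the kernels $e^{-i\lambda\omega\cdot x}$ and $e^{i\lambda\omega\cdot x}$. The function $Q$ is even and entire with trace class values, and $Q(0)$ has rank at most one. From \eqref{log} we obtain the jump relation
\begin{equation}\label{jump}
R_0(e^{im\pi}\lambda)=R_0(\lambda)-2imQ(\lambda),\quad m\in\mathbb Z.
\end{equation}
For real $\lambda\in\HH$, we have $R_0-R_0^*=2i\operatorname{sgn}(\lambda)Q$.

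We use the standard estimate
\begin{equation}\label{free}
\|R_0(\lambda)\|\le C|\lambda|^{-1},\quad\lambda\in\HH,\ |\lambda|\ge1.
\end{equation}
It shows that $\lambda Q(\lambda)$ is bounded on $\R$. Being of exponential type, this function is then bounded for $|\im\lambda|\le1$. By \eqref{jump}, the estimate \eqref{free} therefore extends across the positive axis to $\{\re\lambda\ge1,\ |\im\lambda|\le1\}$. Put $X(\lambda)=VR_0(\lambda)$. We fix $\rho_1\ge2$ such that $\|X\|\le\frac12$ on $\HH\cap\{|\lambda|\ge\rho_1\}$, and $\|X\|+\|VQ\|\le\frac18$ on the half strip $\Sigma=\{\re\lambda\ge\rho_1,\ |\im\lambda|\le1\}$.

The resonances are the points of $\Lambda$ at which $I+X$ is not invertible. The multiplicity is the order of vanishing of the regularized determinant $\det_d(I+X)$; by Gohberg--Sigal theory this is the usual multiplicity, see \cite{DZ}. By Rellich's theorem and unique continuation, no real $\lambda\in\HH$ is a resonance. Since $V$ is real, the reflection $\lambda\mapsto e^{i\pi}\bar\lambda$ preserves the resonances. Hence $n_{-m}=n_m$, and it suffices to treat $m\ge1$.

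Away from the resonances we define, for $t\in\C$,
$$A(\lambda)=-2ic_d\lambda^{d-2}\mathcal E(I+X)^{-1}V\mathcal E^\sharp,\qquad F(\lambda,t)=\det(I+tA(\lambda))=\prod_j(1+t\mu_j(\lambda)).$$
Here $\mu_j(\lambda)$ are the eigenvalues of the trace class operator $A(\lambda)$, in order of decreasing modulus. We also set
$$G_M(\lambda)=\sum_j\log(1+M|\mu_j(\lambda)|),\quad\mbox{so that}\quad\log|F(\lambda,t)|\le G_M(\lambda)\ \mbox{ for }|t|\le M.$$

\begin{lem}\label{l1}
{\rm(a)} At $\lambda\in\HH$, the meromorphic function $F(\cdot,m)$ has order equal to the multiplicity of $e^{im\pi}\lambda$ minus that of $\lambda$.

{\rm(b)} For $\lambda>0$ and $t\in\C$, we have $F(\lambda,t+1)=F(\lambda,1)F(-\lambda,t)$.

{\rm(c)} For $\pm\lambda>0$, the operator $I\pm A(\lambda)$ is unitary. Hence $2\re\mu_j=\mp|\mu_j|^2$ and
\begin{equation}\label{mod}
|F(\lambda,t)|^2=\prod_j\big(1+t(t\mp1)|\mu_j(\lambda)|^2\big)\ge1,\quad t\ge1.
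\end{equation}
\end{lem}

\begin{proof}
By cyclicity of the determinant,
\begin{equation}\label{rel}
F(\lambda,t)=\det\big((I+X)^{-1}(I+X-2itVQ)\big).
\end{equation}
This and \eqref{jump} give (b). They also give (a), because for a trace class $Y$ the determinants $\det_d(I+X+Y)$ and $\det_d(I+X)\det(I+(I+X)^{-1}Y)$ differ by a nonvanishing holomorphic factor.

For real $\lambda$, put $\gamma=(c_d\lambda^{d-2})^{1/2}\mathcal E$ and $T=(I+X)^{-1}V$. Then $Q=\gamma^*\gamma$ and $A=-2i\gamma T\gamma^*$. The identity $T-T^*=-T^*(R_0-R_0^*)T=\mp2iT^*QT$ yields $A+A^*=\mp A^*A$. Since $A$ is compact, (c) follows.
\end{proof}

In particular, there are no resonances on the rays $\arg\lambda\in\pi\mathbb Z$.

\subsection{Estimates on the eigenvalues}

We begin with the behavior at low energy.

\begin{lem}\label{l2}
There exist $\rho_0\in(0,1)$ and $N_0>0$ such that $\|(I+X(\lambda))^{-1}\|\le|\lambda|^{-N_0}$ for $\lambda\in\HH$, $|\lambda|\le\rho_0$. Moreover, $F(\lambda,t)\to1$ as $\lambda\to0$ in $\HH$, locally uniformly in $t$.
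\end{lem}

\begin{proof}
Put $E=\lambda^2$ and $\tau=t+(\log\lambda)/(i\pi)$. By \eqref{log}, $X-2itVQ=Y(E)+\tau Z(E)$, with $Y=V\widetilde R$ and $Z=-2iVQ$ entire in $E$. Write $Y(0)=K+K'$, with $K$ of finite rank and $\|K'\|\le\frac14$. The operator
$$W=I+K'+Y(E)-Y(0)+\tau(Z(E)-Z(0))$$
is a holomorphic function of $(E,E\tau)$, and $\|W^{-1}\|\le2$ when both variables are small. We have
$$I+Y+\tau Z=W\big(I+W^{-1}(K+\tau Z(0))\big).$$
Let $g(E,\tau)$ be the determinant of the last factor. As $Z(0)$ has rank at most one, $g=g^0(E,E\tau)+\tau g^1(E,E\tau)$ with $g^0,g^1$ holomorphic near the origin. Hence $g=\sum_nE^np_n(\tau)$ with polynomials $p_n$. Not all of them vanish, since the resonances are discrete. If $p_n$ is the first nonzero one, the remaining terms are $O(|E|^{n+1}(1+|\tau|)^{n+2})$. Therefore
$$g(E,\tau)=\alpha E^n\tau^q(1+o(1))\quad\mbox{as }\lambda\to0,$$
locally uniformly in $t$, with $\alpha\ne0$ and $q=\deg p_n$. Cramer's rule gives the first assertion. With $\tau_0=(\log\lambda)/(i\pi)$, formula \eqref{rel} becomes
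$$F(\lambda,t)=\frac{g(E,\tau_0+t)}{g(E,\tau_0)}\det\big(I+tW(E,E\tau_0)^{-1}(Z(E)-Z(0))\big).$$
Both factors tend to $1$, the second because $Z(E)\to Z(0)$ in trace norm.
\end{proof}

It follows that $n_0(r)\le C$. Let $\mathcal Z$ be the set of $\lambda\in\HH$ that are real or satisfy $|\lambda|\notin(\rho_0,\rho_1)$. On $\mathcal Z$ we have $\|(I+X)^{-1}\|\le C\max(1,|\lambda|^{-N_0})$.

\begin{lem}\label{l3}
Let $\lambda\in\mathcal Z$, $L\ge\max(1,|\lambda|)$, $b=\log(eL/|\lambda|)$ and $1\le M\le e^{bL}$. Then
$$\sum_{j>CL^{d-1}}M|\mu_j(\lambda)|\le1\qquad\mbox{and}\qquad G_M(\lambda)\le CL^db.$$
\end{lem}

\begin{proof}
Truncate the series of $e^{-i\lambda\omega\cdot x}$ below the degree $l$. This approximates $\mathcal E$ by an operator of rank at most $Cl^{d-1}$, with an error at most $Ce^{C|\lambda|}(C|\lambda|/l)^l$. Since $b\ge\max(1,-\log|\lambda|)$, the singular values of $A$ satisfy
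$$s_1\le e^{CbL},\qquad s_j\le e^{CbL}(C|\lambda|/l)^l\quad\mbox{for }j>Cl^{d-1}.$$
For $l\ge eCL$ we have $(C|\lambda|/l)^l\le e^{-bl}$. Hence $s_j\le\exp\big(b(CL-cj^{1/(d-1)})\big)$ for all $j$. Weyl's inequality $|\mu_j|^j\le s_1\cdots s_j$ gives the same bound for $|\mu_j|$, with a smaller $c$. Thus $M|\mu_j|\le e^{CbL}$ for all $j$, and $M|\mu_j|\le\exp(-cj^{1/(d-1)})$ for $j>CL^{d-1}$. Both assertions follow.
\end{proof}

The next lemma is the only place where we use $V\ne0$.

\begin{lem}\label{l4}
There exists $\sigma>0$ such that, for real $\lambda$ with $|\lambda|\to\infty$,
$$|\mu_1|\le C|\lambda|^{-1},\qquad\sum_j|\mu_j|\le C|\lambda|^{d-2},\qquad\sum_j|\mu_j|^2=(\sigma+o(1))|\lambda|^{d-3}.$$
Moreover, at least $c|\lambda|^{d-1}$ eigenvalues satisfy $|\mu_j|\ge c|\lambda|^{-1}$.
\end{lem}

\begin{proof}
With $\gamma$ as in Lemma \ref{l1}, we have $\|\gamma\|^2=\|Q\|\le C|\lambda|^{-1}$ and $\|\gamma\|_{\rm HS}^2=C|\lambda|^{d-2}$. This gives the first two bounds. Together with \eqref{free}, it also gives
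$$\|A+2i\gamma V\gamma^*\|_{\rm HS}\le C|\lambda|^{(d-5)/2}.$$
Next,
$$\|\gamma V\gamma^*\|_{\rm HS}^2=\frac1{16}\iint V(x)V(y)\Big(\frac{|\lambda|}{2\pi|x-y|}\Big)^{d-2}J_\nu(|\lambda||x-y|)^2\dd x\dd y.$$
The function $\pi sJ_\nu(s)^2$ is bounded for $s>0$, and equals $1+\cos(2s-\nu\pi-\frac\pi2)+o(1)$ as $s\to\infty$. By dominated convergence and the Riemann--Lebesgue lemma, $|\lambda|^{3-d}\|\gamma V\gamma^*\|^2_{\rm HS}$ tends to a positive multiple of
$$\iint\frac{V(x)V(y)}{|x-y|^{d-1}}\dd x\dd y=c\int\frac{|\widehat V(\xi)|^2}{|\xi|}\dd\xi>0.$$
Since $A$ is normal, the third assertion follows. The eigenvalues with $|\mu_j|<\varepsilon|\lambda|^{-1}$ contribute at most $C\varepsilon|\lambda|^{d-3}$ to $\sum|\mu_j|^2$, and each of the others contributes at most $C|\lambda|^{-2}$. A small $\varepsilon$ gives the last assertion.
\end{proof}

\subsection{Analyticity with respect to the sheet}

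We now combine all the sheets into one function of two variables. Put $\rho_2=\rho_1+2$.

\begin{proposition}\label{pp1}
There is a function $h$, holomorphic in the interior of $\HH\cap\{|\lambda|>\rho_2\}$ and continuous up to the real axis, such that $|h(\lambda)|\le C|\lambda|^{d-1}$ and
\begin{equation}\label{Phi}
\Phi(\lambda^2,\tau)=e^{h(\lambda)}F\Big(\lambda,\tau-\frac{\log\lambda}{i\pi}\Big),\quad\lambda\in\HH,\ |\lambda|>\rho_2,
\end{equation}
defines a holomorphic function $\Phi(E,\tau)=\sum_{k\ge0}\Phi_k(E)\tau^k$ on $\{|E|>\rho_2^2\}\times\C$. Its coefficients satisfy
\begin{align}
\log|\Phi_k(\lambda^2)|+k\log(M/2)&\le G_M(\lambda)+C|\lambda|^{d-1},\quad M\ge|\lambda|,\label{c1}\\
\log|\Phi_k(\lambda^2)|&\le C_0|\lambda|^d-k|\lambda|.\label{c2}
\end{align}
\end{proposition}

\begin{proof}
On $\Sigma$, the operator $2(I+X)^{-1}VQ$ has norm at most $\frac12$ and trace norm at most $C|\lambda|^{d-2}$. By \eqref{rel}, $F(\cdot,1)$ has a holomorphic logarithm $\eta$ on $\Sigma$ with $|\eta(s)|\le C|s|^{d-2}$. For $\im\lambda>0$, put
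$$h(\lambda)=-\frac1{2\pi i}\int_{\rho_1}^\infty\frac{\lambda^d}{s^d}\,\frac{2s\,\eta(s)}{s^2-\lambda^2}\dd s.$$
When one of the points $\pm\lambda$ is close to the path, we deform the path within $\Sigma$ so that it stays at distance at least $\frac12$ from them. This shows that $h$ is continuous up to the real axis. Since $\max|s\pm\lambda|\ge|\lambda|$, it also gives
$$|h(\lambda)|\le C|\lambda|^{d-1}\int_1^\infty\frac{\dd s}{s(1+|s-|\lambda||)}\le C|\lambda|^{d-1}.$$
The Plemelj formula yields $h(-\lambda)-h(\lambda)=\eta(\lambda)$ for $\lambda>\rho_2$. By Lemma \ref{l1}(b), the right hand side of \eqref{Phi} therefore takes the same value at $\lambda$ and $-\lambda$. Morera's theorem shows that $\Phi$ is holomorphic across the positive $E$-axis.

Since $|\log\lambda|\le\pi|\lambda|/2$, Cauchy's inequality on the circle $|\tau|=M/2$ gives \eqref{c1}. For \eqref{c2}, take $M=2e^{|\lambda|}$ and apply Lemma \ref{l3} with $L=2|\lambda|$.
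\end{proof}

We shall also need a standard fact from function theory. Let
$$\mathcal R=\{|\re w|<\log2,\ -\pi<\im w<2\pi\},\qquad\mathcal K=\{|\re w|\le\tfrac12\log2,\ 0\le\im w\le\pi\}.$$

\begin{lem}\label{l5}
If $f$ is holomorphic in $\mathcal R$, $\log|f|\le H$ and $\log|f(0)|\ge-H$, then
$$\big\|\log|f|\big\|_{L^2([0,i\pi])}+\|f'/f\|_{L^1(\mathcal K)}\le CH.$$
\end{lem}

\begin{proof}
Map $\mathcal R$ conformally onto the unit disc, fixing $0$. By Jensen's formula, $f$ has at most $CH$ zeros $w_j$ in a smaller disc whose interior contains the image of $\mathcal K$. Divide by the corresponding Blaschke factors and apply Harnack's inequality. This gives $f=e^q\prod_j(w-w_j)$, with $|\re q|+|q'|\le CH$ on $\mathcal K$. The functions $\log|w-w_j|$ and $(w-w_j)^{-1}$ are uniformly bounded in $L^2([0,i\pi])$ and $L^1(\mathcal K)$, respectively.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec:proof}

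Throughout this section we write
$$U_m(\lambda)=\log|F(\lambda,m)|,\qquad\langle u\rangle_\rho=\frac1\pi\int_0^\pi u(\rho e^{i\theta})\dd\theta.$$

\subsection{Proof of Theorem \ref{t1}}

Let $r\ge r_0$, where $r_0$ will be taken large, and let $M\ge1$ be an integer. Put
$$\Psi=\Psi(r,M),\qquad\beta=\log(e\Psi/r)\ge1,\qquad r_+=2\sqrt{r\Psi}\ge2r.$$
Then $\beta\Psi=r+\log M$. We apply Lemma \ref{l3} with $L=4\Psi$. For $|\lambda|\le r_+$ we have $b\ge\beta/2$, hence $e^{bL}\ge8M$. If also $|\lambda|\ge r/2$, then $b\le4\beta$. Thus there is an integer $n\le C\Psi^{d-1}$ such that, for $\lambda\in\mathcal Z$,
\begin{equation}\label{up}
\sum_{j>n}8M|\mu_j(\lambda)|\le1\ \mbox{ if }|\lambda|\le r_+,\qquad G_{8M}(\lambda)\le C\Psi^d\beta\ \mbox{ if }r/2\le|\lambda|\le r_+.
\end{equation}
For $1\le m\le2M$, consider
\begin{equation}\label{f}
f(w)=\Phi\Big(r^2e^{2w},\,m+\frac{\log r+w}{i\pi}\Big),\quad w\in\mathcal R.
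\end{equation}
If $\lambda=re^{w-il\pi}\in\HH$, where $l\in\{-1,0,1\}$, then $f(w)=e^{h(\lambda)}F(\lambda,m+l)$. By \eqref{up} and \eqref{mod}, Lemma \ref{l5} applies with $H=C\Psi^d\beta$. It gives
\begin{equation}\label{L2}
\langle U_m^2\rangle_r^{1/2}\le C\Psi^d\beta,\quad1\le m\le2M.
\end{equation}
The rest of the argument has four steps.

\medskip
\noindent{\it Step 1: A coefficient that is not small.}
We claim that for every large $L$ there is an integer $k$ with
\begin{equation}\label{k}
k\ge c_0L^{d-1},\qquad\log|\Phi_k(L^2)|\ge-CL^{d-1}\log L.
\end{equation}
By Lemma \ref{l4}, $A(L)$ has $\kappa\ge cL^{d-1}$ eigenvalues of modulus at least $c/L$. Hence \eqref{mod} gives $|F(L,L^3)|\ge L^\kappa$. Taking $\tau=L^3+(\log L)/(i\pi)$ in \eqref{Phi}, we get
$$\sum_k|\Phi_k(L^2)|(2L^3)^k\ge e^{-CL^{d-1}}L^\kappa.$$
On the other hand, $G_L(L)\le L\sum_j|\mu_j|\le CL^{d-1}$, so \eqref{c1} gives $|\Phi_k(L^2)|\le e^{CL^{d-1}}$ for all $k$. The terms with $k\le\kappa/5$ therefore add up to at most $e^{CL^{d-1}}L^{3\kappa/5}$. For large $L$, the sum of the other terms exceeds $1$. Hence some $k>\kappa/5$ satisfies
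$$|\Phi_k(L^2)|\ge(4L^3)^{-k}.$$
Comparison with \eqref{c2} shows that $k\le CL^{d-1}$, and \eqref{k} follows.

\medskip
\noindent{\it Step 2: Growth on a circle.}
We show that
\begin{equation}\label{G}
\langle G_M\rangle_r\ge c_1\Psi^d\beta\quad\mbox{if }M\ge r.
\end{equation}
Given $L$, choose $k$ as in \eqref{k}. The function $u=\log|\Phi_k(E)|$ is subharmonic, and we regard it also as a function of $\lambda\in\HH$ through $E=\lambda^2$. Consider the annulus $\rho^2\le|E|\le4L^2$, where $\rho_2<\rho\le L/2$. Seen from $E=L^2$, the inner circle has harmonic measure $\log2/\log(2L/\rho)$. By Harnack's inequality on the circle $|E|=L^2$, the harmonic measure on each boundary circle is comparable, with absolute constants, to its average over rotations.

First take $L=r/2$ and $\rho=\delta L$, where $\delta\le\frac12$ is fixed so that $C_0\delta^d\le c_0\delta/2$. By \eqref{c2}, $u\le-c_0\delta L^d/2$ on the inner circle. Hence
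$$-CL^{d-1}\log L\le u(L^2)\le-cL^d+C\langle u^+\rangle_r,$$
so that $\langle u^+\rangle_r\ge cr^d$ for large $r$. Since $G_M\ge0$, \eqref{c1} gives $u^+\le G_M+Cr^{d-1}$ on the outer circle. Therefore $\langle G_M\rangle_r\ge cr^d$. This proves \eqref{G} when $\Psi\le Kr$, for any fixed $K$.

Now let $\Psi>Kr$, with $K\ge4$, and take $L=2\Psi/K$ and $\rho=r$. By \eqref{c2}, the function $v=C_0(2L)^d-u$ is nonnegative and superharmonic on the annulus. By \eqref{k}, $v(L^2)\le CL^d$. Hence
$$\langle v\rangle_r\le C\log(2L/r)\,v(L^2)\le CL^d\beta,$$
and so $\langle u\rangle_r\ge-CL^d\beta$. Moreover, $\log(M/2)=\beta\Psi-r-\log2\ge KL\beta/4$. Then \eqref{c1} and \eqref{k} yield
$$\langle G_M\rangle_r\ge(c_0K/4-C)L^d\beta,$$
with $C$ independent of $K$. Fixing a large $K$ completes the proof of \eqref{G}.

\medskip
\noindent{\it Step 3: Passage to the sheets.}
We compare $U_m$ with $G_M$ on the circle $|\lambda|=r$, for the integers $m\in[M,2M)$. The zeros of $F(\lambda,\cdot)$ are the points $t_j=-1/\mu_j$ with $\mu_j\ne0$. Let $\mathcal B_m$ be the set of $\theta\in[0,\pi]$ for which $F(re^{i\theta},\cdot)$ has a zero at distance less than $\frac12$ from $m$. By \eqref{up}, $|t_j|\ge8M$ for $j>n$. Thus each $\theta$ lies in at most $n$ of these sets, and
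$$\sum_m|\mathcal B_m|\le\pi n.$$
By \eqref{up} again, the indices $j>n$ contribute at most $1$ to $G_M-U_m$. For $j\le n$ we have
$$\frac{1+M|\mu_j|}{|1+m\mu_j|}=\frac{|t_j|+M}{|m-t_j|}\le1+\frac{3M}{|m-t_j|}.$$
For any $t\in\C$, the sum of $\log(1+3M/|m-t|)$ over the integers $m\in[M,2M)$ with $|m-t|\ge\frac12$ is at most $\sum_{l=1}^M\log(1+12M/l)\le CM$. Consequently,
$$\sum_m\int_{[0,\pi]\setminus\mathcal B_m}(G_M-U_m)^+\dd\theta\le CnM.$$
On $\mathcal B_m$ we use \eqref{up}, \eqref{L2} and the Cauchy--Schwarz inequality:
$$\sum_m\int_{\mathcal B_m}(G_M-U_m)^+\dd\theta\le C\Psi^d\beta\sum_m|\mathcal B_m|^{1/2}\le C\Psi^d\beta\sqrt{nM}.$$
Suppose that $M\ge r$. By \eqref{G} and Markov's inequality,
\begin{equation}\label{good}
\langle U_m\rangle_r\ge\tfrac12c_1\Psi^d\beta
\end{equation}
holds for all $m\in[M,2M)$ except a proportion at most $C\Psi^{-1}+C(\Psi^{d-1}/M)^{1/2}$. Since $r\le\Psi\le r+\log M$, this proportion is at most $\frac12$ once $r_0$ and $M/r^{d-1}$ are large enough.

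\medskip
\noindent{\it Step 4: Counting the zeros.}
Let $1\le m\le2M$. On each real half line, let $\vartheta_m$ be the continuous argument of $F(\cdot,m)$ that tends to $0$ at the origin. It exists by \eqref{mod} and Lemma \ref{l2}. We first show that
\begin{equation}\label{arg}
|\vartheta_m(\pm\rho)|\le C\Psi^{d-1},\quad0<\rho\le r_+.
\end{equation}
At $\lambda=-\rho$ we have $\re\mu_j\ge0$. Hence $\sum_j\operatorname{Arg}(1+t\mu_j)$, taken with principal values, is a continuous argument of $F(-\rho,t)$ for $\rho>0$ and $t\ge0$. It vanishes at $t=0$, so by Lemma \ref{l2} it tends to $0$ as $\rho\to0$. For $t=m$ it is thus equal to $\vartheta_m(-\rho)$. Since $|\operatorname{Arg}(1+m\mu_j)|\le C\min(1,m|\mu_j|)$, \eqref{up} gives \eqref{arg} at $-\rho$. By Lemma \ref{l1}(b), $\vartheta_m(\rho)=\vartheta_1(\rho)+\vartheta_{m-1}(-\rho)$, with $\vartheta_0=0$. The function $\vartheta_1$ is bounded on $(0,\rho_1]$, and differs from $\im\eta$ by a constant on $[\rho_1,\infty)$. As $r_+\le2\Psi$, this proves \eqref{arg} at $+\rho$.

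Apply the argument principle to $F(\cdot,m)$ in the half disc of radius $\rho$. By Lemma \ref{l2} the origin contributes nothing. Lemma \ref{l1}(a) and the Cauchy--Riemann equations give, for $\rho$ outside a discrete set,
$$2\big(n_m(\rho)-n_0(\rho)\big)=\rho\,\partial_\rho\langle U_m\rangle_\rho+\frac1\pi\big(\vartheta_m(\rho)-\vartheta_m(-\rho)\big).$$
The function $\rho\mapsto\langle U_m\rangle_\rho$ is continuous. Hence, by \eqref{arg},
\begin{equation}\label{jensen}
\left|2\int_{r'}^{r''}n_m(\rho)\frac{\dd\rho}\rho-\langle U_m\rangle_{r''}+\langle U_m\rangle_{r'}\right|\le C\Psi^{d-1}\log\frac{r''}{r'},\quad0<r'<r''\le r_+.
\end{equation}

For (i), take $M=m$, $r'=r$ and $r''=r_+$. We have $\log(r_+/r)\ge\beta/2$. Also $\langle U_m\rangle_{r_+}-\langle U_m\rangle_r\le C\Psi^d\beta$, by \eqref{up} and \eqref{L2}. Therefore $n_m(r)\le C\Psi^d$.

For (ii), let $m$ satisfy \eqref{good}. Fix a small $\varepsilon\in(0,1)$, and put $L=\varepsilon\Psi$ and $r_-=eLe^{-b}$. Here we choose
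$$b\in\big[2\beta/\varepsilon,\ 2\beta/\varepsilon+\log(\rho_1/\rho_0)\big]$$
so that $r_-\notin(\rho_0,\rho_1)$. Then $r_-\le L$, $r_-<r$ and $2M\le e^{bL}$, and $L\ge1$ if $r_0\ge1/\varepsilon$. Lemma \ref{l3} gives
$$\langle U_m\rangle_{r_-}\le CL^db\le C\varepsilon^{d-1}\Psi^d\beta\le\tfrac14c_1\Psi^d\beta,$$
provided that $\varepsilon$ is small enough. With $\varepsilon$ fixed, $\log(r/r_-)\le C\beta$. Now \eqref{jensen}, with $r'=r_-$ and $r''=r$, yields
$$2n_m(r)\ge\frac{c_1\Psi^d\beta}{4\log(r/r_-)}-C\Psi^{d-1}\ge c\Psi^d$$
for large $r_0$. This proves (ii).

Finally, summing (i) over the sheets gives the upper bound in \eqref{law}. The lower bound follows from (ii) with $M=\lfloor a/(2\pi)\rfloor$ and from \eqref{Psi2}, after enlarging $C$. \qed

\begin{remark}
The memory of the waves enters through Proposition \ref{pp1}. Crossing the cut translates $\tau$ by one, so $k!\,\Phi_k=\partial_\tau^k\Phi(\cdot,0)$ is the infinitesimal form of a $k$-fold jump across the cut. As in \cite{Cen}, taking jumps isolates the spectral data, here the products of at least $k$ of the eigenvalues $\mu_j$. In odd dimensions the resolvent has only two sheets as a function of $\lambda^2$, and Step 3 has no counterpart.
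\end{remark}

\subsection{Proof of Theorem \ref{t2}}

Fix $m\ge1$. The constants may now depend on $m$.

\medskip
\noindent{\it Step 1: The trace of $A$.}
Put $R_\omega(\lambda)=e^{-i\lambda\omega\cdot x}R_0(\lambda)e^{i\lambda\omega\cdot x}$ for $\omega\in S^{d-1}$. The kernel of $R_0(\lambda)$ decays like $e^{-|x-y|\im\lambda}$. Hence the kernel of $R_\omega(\lambda)$ is bounded by $C|\lambda|^d|x-y|^{1-d}$ for $\lambda\in\HH$, $|\lambda|\ge1$. On the real axis, $\|R_\omega\|=\|R_0\|\le C|\lambda|^{-1}$. By the Phragm\'en--Lindel\"of principle, $\|R_\omega\|\le C|\lambda|^{-1}$ on $\HH\cap\{|\lambda|\ge1\}$, uniformly in $\omega$. Therefore
$$\Tr A(\lambda)=-2ic_d\lambda^{d-2}\int_{S^{d-1}}\int_B\big[(I+VR_\omega(\lambda))^{-1}V\big](x)\dd x\dd\omega=O(|\lambda|^{d-2})$$
as $\lambda\to\infty$ in $\HH$.

\medskip
\noindent{\it Step 2: A trace formula.}
Let $D=\{\im\lambda>0,\ |\lambda|>\rho_3\}$, and let $\Gamma$ be its boundary, oriented from left to right. We choose $\rho_3>\rho_2$ so that $f_m=e^hF(\cdot,m)$ has no zero on $\Gamma$, and $m|\mu_1|\le\frac12$ on the two rays of $\Gamma$. Let $z_j$ now denote the zeros of $f_m$ in $D$. They correspond to the resonances in $\Lambda_m$ of modulus greater than $\rho_3$. Choose a continuous logarithm of $f_m$ along $\Gamma$, and put
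$$\ell=\log f_m-h-m\Tr A.$$
On the two rays, $\ell=2\pi ik_\pm+\sum_j(\log(1+m\mu_j)-m\mu_j)$, with integers $k_\pm$ and principal logarithms. By Lemma \ref{l1}(c), $\mu_j^2=-|\mu_j|^2+O(|\mu_j|^3)$ there. Thus Lemma \ref{l4} gives
\begin{equation}\label{ell}
\ell(\lambda)=2\pi ik_\pm+(\sigma_m+o(1))|\lambda|^{d-3}\quad\mbox{as }\lambda\to\pm\infty,\qquad\sigma_m=m^2\sigma/2>0.
\end{equation}

For $R>1$, let $\varphi_R(\lambda)=(1-i\lambda/R)^{-q}$ with $q=d+1$. On $\HH$ we have $|\varphi_R|\le(1+|\lambda|^2/R^2)^{-q/2}$. By Theorem \ref{t1}(i), the series $S(R)=\sum_j\varphi_R(z_j)$ converges absolutely. We apply the residue theorem to $\varphi_Rf_m'/f_m$ in $D\cap\{|\lambda|<\rho\}$. Lemma \ref{l5}, applied to \eqref{f} with $M=m$, provides radii $\rho\to\infty$ for which $\int|f_m'/f_m|\,|\mathrm d\lambda|\le C\rho^d$ on the outer half circle. The contribution of that half circle therefore tends to zero. After an integration by parts along $\Gamma$, the term $h+m\Tr A$ drops out by Cauchy's theorem and Step 1. We obtain
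\begin{equation}\label{trace}
S(R)=-\frac q{2\pi R}\int_\Gamma(1-i\lambda/R)^{-q-1}\ell(\lambda)\dd\lambda.
\end{equation}

\medskip
\noindent{\it Step 3: The case $d\ge4$.}
Here $p=d-3$ is odd. By \eqref{ell}, \eqref{trace} and dominated convergence,
$$\lim_{R\to\infty}R^{-p}S(R)=-\frac{q\sigma_m}{2\pi}\int_\R|s|^p(1-is)^{-q-1}\dd s.$$
We have $|s|^p=2s_+^p-s^p$, and the integral of $s^p(1-is)^{-q-1}$ over $\R$ vanishes. Rotating the positive half line to the imaginary axis shows that the last integral equals
$$2i^{p+1}\int_0^\infty y^p(1+y)^{-q-1}\dd y\ne0.$$
On the other hand, $R^{-p}|\varphi_R(z_j)|\le\min(R^{-p},|z_j|^{-p})$. If $\sum_j|z_j|^{-p}$ were finite, dominated convergence would give $R^{-p}S(R)\to0$, a contradiction.

\medskip
\noindent{\it Step 4: The case $d=2$.}
Now \eqref{ell} and \eqref{trace} give
\begin{equation}\label{S2}
S(R)=k_+-k_--\Big(\frac{q\sigma_m}\pi+o(1)\Big)\frac{\log R}R\quad\mbox{as }R\to\infty.
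\end{equation}
If there were finitely many $z_j$, then $S(R)$ would be a constant plus $O(1/R)$, contrary to \eqref{S2}. So there are infinitely many. Suppose that $\sum_j|z_j|^{-1}<\infty$. Then $s(R)=\sum_j(R-iz_j)^{-1}$ converges, and $s$ and its derivatives tend to zero as $R\to\infty$. By \eqref{S2},
$$s^{(q-1)}(R)=(-1)^{q-1}(q-1)!\,R^{-q}S(R)=O(R^{-q}).$$
Integrating $q-1$ times from infinity, we get $s(R)=O(1/R)$. However,
$$R\re s(R)=\sum_j\re\,(1-iz_j/R)^{-1}$$
is a sum of infinitely many positive terms, each tending to $1$. By Fatou's lemma it is unbounded. This contradiction completes the proof. \qed

\section{Examples and discussions}\label{sec:ex}

We close with three examples that illustrate the scope of the theorems.

\begin{example}
Let $d=2$. Applying \eqref{law} at the radius $r/C$ for the lower bound, and Theorem \ref{t1}(i) for the upper bound, we find $N(r,r)\asymp r^3$ for large $r$. This holds for every $V$ satisfying \eqref{V}, including potentials that change sign and have any finite number of vanishing moments.
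\end{example}

\begin{example}
Fix $r\ge r_0$ and let $a\to\infty$. Then \eqref{law} gives
$$N(r,a)\asymp a\Big(\frac{\log a}{\log\log a}\Big)^d.$$
Thus, at a fixed radius, \eqref{vodev} exceeds the true count by a factor of order $(\log\log a)^d$ for every real potential.
\end{example}

\begin{example}
Christiansen \cite{Ch06} constructed nonzero complex valued, bounded, compactly supported potentials with no resonances away from the origin. Both lower bounds therefore fail without the assumption that $V$ is real. In our proofs, this assumption makes $A(\lambda)$ normal on the real axis, so that its eigenvalues are as large as its singular values.
\end{example}

The restriction $a\ge Cr^{d-1}$ comes from Step 3 of the proof of Theorem \ref{t1}. The growth estimate \eqref{G} holds for every potential, but $F(\lambda,\cdot)$ may have about $r^{d-1}$ relevant zeros. We cannot exclude that some of them stay extremely close to a given integer $m$ and cancel the growth on that sheet. Excluding this is what our argument would need in order to raise the exponent in Theorem \ref{t2} to $d$.

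\end{document}
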